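# Ising spin glasses with free and periodic boundary conditions: the Edwards-Anderson peak has the same weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the overlap distribution of the Edwards-Anderson spin glass has the same thermodynamic limit for free and periodic boundary conditions. We prove part of this conjecture for the Gaussian nearest-neighbor model, in every dimension $d\ge2$ and at every positive temperature. For overlaps measured in large windows, the delta peaks at $\pm q_{\rm EA}$ have the same position and weight for both boundary conditions. The total weight of smaller overlaps is therefore also the same, and so is the entire law of the weights of the pure states. No perturbation of the Hamiltonian and no assumption about the ordered phase is used. We do not determine the shape of the distribution between the peaks.

## I. Introduction

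The low-temperature phase of the Edwards-Anderson (EA) model [1] is still not understood. In the droplet and chaotic pairs pictures, a large window sees one pair of pure states, and the overlap distribution consists of two delta functions at $\pm q_{\rm EA}$ [2,3]. With replica symmetry breaking (RSB), these peaks carry only part of the weight, and the rest comes from overlaps between different states [4,5].

Simulations with periodic boundary conditions (PBC) find substantial weight between the peaks. This weight could reflect the boundary condition rather than the bulk, because a torus can trap a domain wall [6]. Free [7] and thermal [8] boundary conditions were studied to test this. Wang [9] compared free boundary conditions (FBC) with PBC in three and four dimensions and concluded that trapped walls are not the main source of small overlaps. He conjectured that the two distributions have the same limit, and noted that a proof is difficult because no gauge transformation relates FBC to PBC.

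Rigorous comparisons are limited. The free energy density does not depend on the boundary condition, which fixes the mean link overlap wherever the free energy is differentiable. Newman and Stein proved that gauge-related boundary conditions give the same metastate [10]. Stochastic stability and the linear Ghirlanda-Guerra identity are known for the link overlap [11,12], and Ref. [13] argues for a cascade structure of the weights of the pure states. The full identities have been obtained after adding perturbations [14], and for local overlaps as $d\to\infty$ [15]. To our knowledge, none of these results identifies the weight of a peak under FBC with its weight under PBC at fixed $d$.

In this work we ask: *is the probability that two replicas occupy the same pair of pure states a bulk quantity?* We prove that it is. *The argument has three steps. (1) The joint law of the couplings and one replica is independent of the boundary condition, and it determines the conditional mean of a second replica on one bond. (2) As a function of the coupling on that bond, this mean is the transform of a positive measure. (3) One atom of this measure is exactly the desired probability, because the partition function of a box is an irreducible polynomial.*

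We use window overlaps, which were advocated in Ref. [10] because they are insensitive to distant domain walls. For the full-volume overlap simulated in Ref. [9] we obtain an inequality common to FBC and PBC.

Section II defines the model and observables. Section III states and proves the results, and Sec. IV summarizes what remains open.

## II. Model, observables and methods

The Hamiltonian is
$$H=-\sum_b J_b\sigma_b,\qquad \sigma_b=\sigma_x\sigma_y\ \text{ for } b=\langle xy\rangle ,$$
where $\sigma_x=\pm1$ and the sum is over nearest-neighbor bonds of $\mathbb Z^d$, $d\ge2$. The $J_b$ are independent standard Gaussians. We fix $\beta=1/T\in(0,\infty)$.

Let $\mathcal G_J$ be the set of infinite-volume Gibbs states that are invariant under the global spin flip. For a box $B$, let $E_B$ be the set of bonds inside it and $\Gamma_B$ its Gibbs measure with FBC. By the Dobrushin-Lanford-Ruelle (DLR) equations, the marginal on $B$ of any Gibbs state $M$ is strictly positive. It is at most $\Gamma_B\exp(2\beta\sum_{b\in\partial B}|J_b|)$, where $\partial B$ is the set of bonds leaving $B$. Its relative entropy therefore satisfies
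$$\mathcal H(M|_B\,\|\,\Gamma_B)\le 2\beta\sum_{b\in\partial B}|J_b|. \tag{1}$$

For a finite set of bonds $F$, let $\Gamma^F$ be the state $\Gamma$ with the couplings in $F$ removed:
$$\Gamma^F(d\sigma)\propto e^{-\beta\sum_{b\in F}J_b\sigma_b}\,\Gamma(d\sigma).$$

**Metastates.** Following Ref. [16], a *metastate* is a translation-invariant law of $(J,\Gamma)$ with Gaussian $J$ and $\Gamma\in\mathcal G_J$, such that $J_F$ is independent of $(J_{F^c},\Gamma^F)$ for every finite $F$.

Take a cube of side $L$ with FBC or PBC, and move the origin to a uniformly chosen site. The laws of the couplings and the Gibbs measure are tight. Every limit point as $L\to\infty$ is a metastate, since the DLR equations and the independence property hold in finite volume and survive weak limits. The same is true for antiperiodic and thermal boundary conditions.

Replicas $\sigma^1,\sigma^2,\dots$ are drawn independently from $\Gamma$. The symbols $\mathbb P$ and $\mathbb E$ include the disorder, the state and the replicas.

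**Pure states.** Let $\alpha(J,\sigma)$ be the limit, as $R\to\infty$, of the Gibbs measure on $[-R,R]^d$ with boundary condition $\sigma$. Under any Gibbs state this limit exists almost surely and is a pure state. Averaging it over $\sigma$ gives the unique decomposition of that Gibbs state into pure states [17, Chap. 7].

Let $\pi(J,\sigma)$ be the average of $\alpha(J,\sigma)$ and its spin flip. We write $\sigma\sim\sigma'$ if $\pi(J,\sigma)=\pi(J,\sigma')$. The states $\alpha^F$ and $\pi^F$ depend only on $(J_{F^c},\sigma)$, so the relation $\sim$ is unaffected by changing finitely many couplings.

**Overlaps.** For a cubic window $W$, the spin and link overlaps are
$$q_W=\frac1{|W|}\sum_{x\in W}\sigma^1_x\sigma^2_x,\qquad Q_W=\frac1{|E_W|}\sum_{b\in E_W}\sigma^1_b\sigma^2_b .$$
In a metastate, the ergodic theorem gives limits $q$ and $Q$ as $W\uparrow\mathbb Z^d$. We set
$$I(q_0)=\mathbb P(|q|\le q_0).$$
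The corresponding statistic for the overlap of the whole cube of side $L$ is denoted by $I_L(q_0)$.

## III. Results

**Theorem.** *There are constants $Y$, $q_{\rm EA}$ and $Q_{\rm EA}$, depending only on $d$ and $T$, such that the following holds in every metastate. In particular, it holds in every limit of FBC and of PBC.*

*(i) $\mathbb P(\sigma^1\sim\sigma^2)=Y$. Given the partition of $\sigma^1,\dots,\sigma^n$ into $\sim$ classes, $\sigma^{n+1}$ joins a given class of size $k$ with probability*
$$\frac{k-1+Y}{n}. \tag{2}$$

*(ii) Almost surely $Q\le Q_{\rm EA}$ and $|q|\le q_{\rm EA}$. Moreover $\mathbb P(Q=Q_{\rm EA})=Y$. If $q_{\rm EA}>0$, then*
$$\mathbb P(q=q_{\rm EA})=\mathbb P(q=-q_{\rm EA})=\frac Y2,\qquad \lim_{q_0\uparrow q_{\rm EA}}I(q_0)=1-Y .$$

Equation (2) is the Chinese restaurant rule with parameters $(1-Y,0)$ [18, Sec. 3.2]. Hence exactly one of three cases occurs, and it is the same for all metastates.

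- If $Y=1$, then $\Gamma$ is a single pair of pure states.
- If $0<Y<1$, then $\Gamma$ is a countable mixture of pairs whose weights $w_i$ have the Poisson-Dirichlet law with parameter $1-Y$.
- If $Y=0$, then no pair has positive weight.

The peak weight in an individual sample is $\sum_i w_i^2$. Its sample-to-sample distribution is thus also the same for FBC and PBC.

**Corollary.** *If $q_{\rm EA}>0$, then for both FBC and PBC*
$$\lim_{q_0\uparrow q_{\rm EA}}\ \liminf_{L\to\infty}I_L(q_0)\ \ge\ 1-Y .$$

We treat one replica in Sec. III A, prove two facts about Gibbs states in Secs. III B and III C, and complete the proofs in Secs. III D and III E.

### A. The law of one replica

A *stationary Gibbs law* is a translation-invariant law of $(J,\sigma)$ in which $J$ is Gaussian and the conditional law of $\sigma$ lies in $\mathcal G_J$.

The first lemma uses the fact that the disorder is strongly log-concave once a replica is given. This observation appears in Ref. [15] and in earlier work cited there.

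**Lemma 1.** *There is exactly one stationary Gibbs law $\rho$, and it is ergodic.*

*Proof.* Any metastate provides such a law. Let $\mu$ be an arbitrary one. Let $B$ be a cube of side $\ell$, and let $\nu$ be the joint law of couplings and spins in $B$ with FBC. By (1), the restriction of $\mu$ to $B$ has relative entropy at most $C\ell^{d-1}$ with respect to $\nu$.

Put $y_b=J_b\sigma_b$. The partition function $Z_B$ is gauge invariant. Under $\nu$, the spins are therefore uniform and independent of $y$, and $y$ has density proportional to
$$\exp\Big(-\tfrac12|y|^2+\beta\sum_b y_b-\log Z_B(y)\Big).$$
Since $\log Z_B$ is convex, this density is $e^{-V}$ with ${\rm Hess}\,V\ge1$. For such a density, every $K$-Lipschitz function $S$ satisfies $\log\mathbb E e^{t(S-\mathbb ES)}\le t^2K^2/2$ [19].

Let $f(J,\sigma)$ be bounded, local and Lipschitz in $J$. Let $S$ be the sum of its translates supported in $B$. At fixed $\sigma$, $S$ is $C\ell^{d/2}$-Lipschitz in $y$. At fixed $y$, changing one spin changes $S$ by at most $C$. The preceding bound and the bounded-difference inequality give
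$$\log\nu\big(e^{t(S-\nu S)}\big)\le Ct^2\ell^d\qquad(t\in\mathbb R).$$
For $t>0$, the entropy inequality then gives
$$t\,\mu|S-\nu S|\le C\ell^{d-1}+\log2+Ct^2\ell^d .$$
Choosing $t=\ell^{-1/2}$, we obtain $\mu|S-\nu S|\le C\ell^{d-1/2}$.

The spatial average of $f$ thus converges in $L^1(\mu)$ to the constant $\lim\ell^{-d}\nu S$, which does not depend on $\mu$. This proves uniqueness and ergodicity. ∎

Now fix a metastate and a finite set $F$. Let $\mathbb P_0$ be the law of $(J_{F^c},\Gamma^F,\sigma^1,\dots,\sigma^n)$ when the replicas are drawn from $\Gamma^F$. Relative to $dJ_F\times\mathbb P_0$, the true law has density proportional to
$$e^{-|J_F|^2/2}\ \frac{\exp\big(\beta\sum_{l=1}^n\sum_{b\in F}J_b\sigma^l_b\big)}{\big[\Gamma^F\big(e^{\beta\sum_{b\in F}J_b\sigma_b}\big)\big]^n}. \tag{3}$$
In particular, $J_F$ has a strictly positive conditional density given the other variables. With $n=1$, the same follows for $J_F$ given $(J_{F^c},\sigma)$ under $\rho$.

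The next lemma is a conditional form of the linear Ghirlanda-Guerra identity [11].

**Lemma 2.** *For each bond $b$ there is a function $s_b(J,\sigma)$, determined by $\rho$ alone, with the following property. In any metastate, let $A$ be the event that $\sigma^1,\dots,\sigma^n$ form a specified partition into $\sim$ classes, and suppose $\mathbb P(A)>0$. Then $(J,\sigma^1)$ has law $\rho$ given $A$, and*
$$\mathbb E\Big[\,n\sigma^{n+1}_b-\sum_{l=2}^n\sigma^l_b\ \Big|\ J,\sigma^1,A\Big]=s_b(J,\sigma^1). \tag{4}$$

*Proof.* The event $A$ is translation invariant. Since the couplings are ergodic, $\mathbb P(A\mid J)$ is constant. Also, $A$ is a flip-invariant tail event in each replica, so conditioning on it preserves the Gibbs property. Given $A$, the pair $(J,\sigma^1)$ therefore has a stationary Gibbs law, which is $\rho$ by Lemma 1.

Let $p$ be the conditional density of $J_b$ given the other couplings, $\sigma^1$ and $A$. By the previous paragraph, $p$ is determined by $\rho$.

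We can also compute $p$ by integrating (3) with $F=\{b\}$. The event $A$ does not depend on $J_b$. The fraction in (3) has a bounded logarithmic derivative, so we may differentiate under the integral:
$$\partial_{J_b}\log p=-J_b+\beta\,\mathbb E\Big[\sum_{l=1}^n\sigma^l_b-n\Gamma(\sigma_b)\ \Big|\ J,\sigma^1,A\Big].$$
Here $\Gamma(\sigma_b)$ may be replaced by $\sigma_b^{n+1}$. This gives (4) with
$$s_b=\sigma_b^1-\beta^{-1}\big(J_b+\partial_{J_b}\log p\big).\qquad∎$$

### B. Distinct states differ on every bond

Let $B$ be a cube of side at least two, and put $F=E_B$. For a probability measure $\mu$ on $\{\pm1\}^B$ and $t\in(-1,1)^F$, define
$$\mu_t\propto\mu\prod_{b\in F}(1+t_b\sigma_b).$$
With $t_b=\tanh\beta J_b$, this restores the couplings in $F$.

The next lemma adapts the familiar irreducibility of graph polynomials of two-connected graphs.

**Lemma 3.** *Let $\mu,\mu'$ be strictly positive, and suppose that their flip symmetrizations differ. For Lebesgue-almost every $t$:*

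*(a) $\mu_t(\sigma_b)\ne\mu'_t(\sigma_b)$ for every $b\in F$.*

*(b) If $\mu(\sigma_x)=0$ and $\mu_t(\sigma_x)=\mu_t'(\sigma_x)$, then $\mu_t(\sigma_x)=0$.*

*Proof.* Write $\sigma_S=\prod_{b\in S}\sigma_b$ and $t^S=\prod_{b\in S}t_b$. Put
$$P(t)=\mu\Big(\prod_{b\in F}(1+t_b\sigma_b)\Big)=\sum_{S\subset F}\mu(\sigma_S)\,t^S ,$$
and define $P'$ from $\mu'$ in the same way. Since $B$ is connected, every even product of spins is some $\sigma_S$. Hence $P\ne P'$. Every plaquette monomial has coefficient one, so $P$ has degree exactly one in each variable.

We claim that $P$ is irreducible. A nontrivial factorization would split $F$ into nonempty sets $F_1,F_2$, with one factor depending on each. Comparing coefficients would give
$$\mu(\sigma_{S_1}\sigma_{S_2})=\mu(\sigma_{S_1})\,\mu(\sigma_{S_2})\qquad(S_i\subset F_i).$$
Any two bonds of $B$ are joined by a chain of plaquettes in which consecutive plaquettes share a bond. Some plaquette $C$ therefore meets both $F_1$ and $F_2$. For this plaquette,
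$$1=\mu(\sigma_C)=\mu(\sigma_{C\cap F_1})\,\mu(\sigma_{C\cap F_2}).$$
But $\sigma_{C\cap F_1}$ takes both signs and $\mu$ is strictly positive, so $|\mu(\sigma_{C\cap F_1})|<1$. This contradiction proves the claim.

The same applies to $P'$. Both polynomials have constant term one and they are distinct, so they are coprime.

For (a), note that
$$\mu_t(\sigma_b)=t_b+(1-t_b^2)\,\partial_bP/P .$$
Equality on a set of positive measure would give the polynomial identity $P'\partial_bP=P\,\partial_bP'$. Then $P$ would divide $\partial_bP$. This is impossible, since $\partial_bP$ is nonzero and does not involve $t_b$.

For (b), write $\mu_t(\sigma_x)=N/P$ and $\mu'_t(\sigma_x)=N'/P'$. The polynomials $N,N'$ have degree at most one in each variable. If equality holds on a set of positive measure, then $NP'=N'P$, so $P$ divides $N$. The degree bound forces $N=cP$ with $c$ constant, and $c=N(0)=\mu(\sigma_x)=0$. ∎

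### C. Decomposition into covariant states

A *Gibbs kernel* is a measurable map $(J,\sigma)\mapsto M_{J,\sigma}\in\mathcal G_J$ that is defined $\rho$-almost everywhere and commutes with translations. The main example is the conditional law of a second replica given the first.

A Gibbs kernel need not respond to a change of $J_b$ by simple reweighting. We now show that it is always an average of states that do. The construction combines the limit of Ref. [16] with the convexity method of approximating invariant states by equilibrium states of nearby interactions [20].

**Lemma 4.** *For every Gibbs kernel $M$ there is a law of $(J,\sigma,\Theta)$ such that:*

*(a) the law is translation invariant, $(J,\sigma)$ has law $\rho$, and $\Theta\in\mathcal G_J$;*

*(b) for every finite $F$, $\Theta^F$ and $J_F$ are conditionally independent given $(J_{F^c},\sigma)$;*

*(c) $\mathbb E[\Theta\mid J,\sigma]=M_{J,\sigma}$.*

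*Proof.* Let $\mathcal C$ be the set of laws satisfying (a) and (b). Condition (b) says that
$$\mathbb E\big[a\,\varphi(\Theta^F)\big]=\mathbb E\big[\rho(a\mid J_{F^c},\sigma)\,\varphi(\Theta^F)\big] \tag{5}$$
for all bounded $a(J,\sigma)$ and continuous $\varphi$.

This condition is linear in the law. It is also closed under weak limits with fixed marginal $\rho$, because $a$ and its conditional expectation can be approximated in $L^1(\rho)$ by bounded continuous functions. Hence $\mathcal C$ is convex and compact. So is the set of laws of $(J,\sigma,\sigma')$ obtained from it by drawing $\sigma'$ from $\Theta$.

By the Hahn-Banach theorem, it suffices to prove the following. For every bounded continuous local function $g(J,\sigma,\sigma')$, some element of $\mathcal C$ satisfies
$$\mathbb E\,\Theta(g)\ge\rho\big(M(g)\big). \tag{6}$$
Here the states act on $\sigma'$. All of them are flip invariant, so we may take $g$ even in $\sigma'$.

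Sample $(J,\sigma)$ from $\rho$. For a cube $B$ of side $\ell$, let $G$ be the sum of the translates of $g$ supported in $B$. Put $\lambda=\ell^{-1/2}$ and
$$\Theta_B(\sigma')\propto\Gamma_B(\sigma')\,e^{\lambda G(J,\sigma,\sigma')} .$$
The Gibbs variational principle and (1) give
$$\lambda\Theta_B(G)\ge\log\Gamma_B(e^{\lambda G})\ge\lambda M_{J,\sigma}(G)-2\beta\sum_{b\in\partial B}|J_b| .$$
Taking expectations,
$$\ell^{-d}\,\mathbb E\,\Theta_B(G)\ge\rho\big(M(g)\big)-O(\ell^{-1/2}).$$

Extend $\Theta_B$ by independent uniform spins outside $B$, and move the origin to a uniformly chosen site of $B$. Any limit point as $\ell\to\infty$ is translation invariant, has marginal $\rho$, and satisfies (6).

The term $\lambda G$ changes single-spin conditional probabilities by a factor $e^{O(\lambda)}$. The limit therefore satisfies the DLR equations, which gives (a).

Only boundedly many terms of $G$ depend on $J_F$. Thus $\Theta_B^F$ differs by a factor $e^{O(\lambda)}$ from the measure obtained by setting $J_F=0$ everywhere in the definition of $\Theta_B$. That measure depends only on $(J_{F^c},\sigma)$ and the independent shift, so it satisfies (5). Hence so does the limit, which gives (b). ∎

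### D. The weights of the pure states

Define the *diagonal weight* of a Gibbs kernel by
$$y(M)=M_{J,\sigma}\{\sigma':\sigma'\sim\sigma\}.$$
This is a translation-invariant function of $(J,\sigma)$, so it is constant by Lemma 1. It is affine in $M$. The central step is that one bond determines it.

**Proposition 5.** *If two Gibbs kernels satisfy $M(\sigma'_b)=M'(\sigma'_b)$ $\rho$-almost everywhere for some bond $b$, then $y(M)=y(M')$.*

*Proof.* Put $y=y(M)$ and $\pi=\pi(J,\sigma)$. The decomposition into pure states gives
$$M=y\,\pi+(1-y)M^\circ ,$$
where $M^\circ$ is a Gibbs kernel of diagonal weight zero. If $y=1$, the second term is omitted throughout.

Apply Lemma 4 to $M^\circ$. By (c), the resulting state $\Theta$ almost surely gives zero weight to $\{\sigma':\sigma'\sim\sigma\}$. Hence $\Theta\ne\pi$ almost surely.

We claim that
$$\Theta(\sigma'_b)\ne\pi(\sigma'_b)\quad\text{almost surely}. \tag{7}$$
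Fix a cube $B$ containing $b$, and put $F=E_B$. Condition on $(J_{F^c},\sigma,\Theta^F)$. This fixes both $\Theta^F$ and $\pi^F$. By Lemma 4(b) and Eq. (3), $J_F$ still has a density. Lemma 3(a) then shows that (7) holds almost surely on the event that $\Theta$ and $\pi$ differ on $B$. Letting $B$ increase to $\mathbb Z^d$ proves the claim.

Now take $F=\{b\}$ and let $\omega=(J_{F^c},\sigma)$. Put
$$u=\pi^F(\sigma'_b),\qquad v=\Theta^F(\sigma'_b),\qquad t=\tanh\beta J_b .$$
Note that $u$ is a function of $\omega$. Restoring the bond maps $u$ to $(u+t)/(1+tu)$, and likewise for $v$. By (7), $v\neq u$ almost surely. The probability measure
$$\tau_\omega=y\,\delta_u+(1-y)\,{\rm Law}(v\mid\omega)$$
on $[-1,1]$ therefore satisfies
$$\tau_\omega(\{u\})=y. \tag{8}$$

By Lemma 4(b), the conditional law of $v$ given $(J,\sigma)$ does not depend on $J_b$. Lemma 4(c) gives
$$M(\sigma'_b)=\int\frac{z+t}{1+tz}\,\tau_\omega(dz)
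=t+(1-t^2)\sum_{k\ge0}(-t)^k\int z^{k+1}\,\tau_\omega(dz). \tag{9}$$

Since $J_b$ has a strictly positive density given $\omega$, Eq. (9) holds for almost every $t\in(-1,1)$, for almost every $\omega$. Its left side therefore determines all moments of $\tau_\omega$, and hence $\tau_\omega$ itself. The kernels $M$ and $M'$ thus give the same measure $\tau_\omega$. They also give the same $u$, which does not involve the kernel. Equation (8) completes the proof. ∎

*Proof of Theorem (i).* In any metastate, let $K$ be the conditional law of $\sigma^2$ given $(J,\sigma^1)$. It is a Gibbs kernel, and $y(K)=\mathbb P(\sigma^1\sim\sigma^2)$.

Equation (4) with $n=1$ says that $K(\sigma'_b)=s_b$, which is independent of the metastate. By Proposition 5, so is $y(K)$. We call this common value $Y$.

Next let $A$ be as in Lemma 2, and let $k$ be the size of the class of $\sigma^1$. For $2\le l\le n+1$, let $M^l$ be the conditional law of $\sigma^l$ given $(J,\sigma^1,A)$. These are Gibbs kernels, because $A$ is a flip-invariant tail event in each replica. By (4), the two kernels
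$$M^{n+1}\qquad\text{and}\qquad\frac1n\Big(K+\sum_{l=2}^nM^l\Big)$$
have the same mean on $b$.

For $2\le l\le n$, $y(M^l)$ equals one if $\sigma^l\sim\sigma^1$ on $A$, and zero otherwise. Proposition 5 gives
$$\mathbb P(\sigma^{n+1}\sim\sigma^1\mid A)=y(M^{n+1})=\frac{Y+k-1}{n}.$$
Exchangeability of the replicas gives the same formula for every class. ∎

### E. The overlap distributions

*Proof of Theorem (ii).* Let $\alpha^l$ and $\pi^l$ be the pure state and the pair of replica $l$. Put $m^l_x=\alpha^l(\sigma_x)$ and $c^l_b=\pi^l(\sigma_b)$, and write $[\,\cdot\,]$ for a spatial average. Define
$$q_{\rm EA}=[(m^l)^2],\qquad Q_{\rm EA}=[(c^l)^2].$$
By Lemma 1, these are constants that do not depend on the metastate.

Given $\alpha^1$ and $\alpha^2$, the replicas are independent and each has a trivial tail. The overlaps are tail functions of each replica, so they equal their conditional means:
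$$q=[m^1m^2],\qquad Q=[c^1c^2].$$
Consequently
$$2(Q_{\rm EA}-Q)=[(c^1-c^2)^2],\qquad 2(q_{\rm EA}\mp q)=[(m^1\mp m^2)^2]. \tag{10}$$
This proves the two upper bounds. It also shows that $\sigma^1\sim\sigma^2$ implies $Q=Q_{\rm EA}$ and $|q|=q_{\rm EA}$.

For the converse, recall that a nonnegative stationary field almost surely vanishes everywhere on the event that its spatial average is zero. By (3), $J_F$ has a density given $(\alpha^1)^F$ and $(\alpha^2)^F$. We may therefore apply Lemma 3 to these two states in every cube.

If $Q=Q_{\rm EA}$, then $c^1\equiv c^2$ by (10). Lemma 3(a) gives $\sigma^1\sim\sigma^2$ almost surely.

If $|q|=q_{\rm EA}$, then $m^1\equiv m^2$, after flipping $\alpha^2$ if necessary. Suppose that $\pi^1\ne\pi^2$. For any site $x$, choose a cube $B$ that contains $x$ in its interior and on which the two pairs differ. Removing $F=E_B$ decouples $x$, so $(\alpha^1)^F(\sigma_x)=0$. Lemma 3(b) then gives $m^1_x=0$. This holds for every $x$, which is impossible when $q_{\rm EA}>0$.

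Thus $\{Q=Q_{\rm EA}\}$ coincides with $\{\sigma^1\sim\sigma^2\}$ up to a null set. If $q_{\rm EA}>0$, so does $\{|q|=q_{\rm EA}\}$. Part (i) and flip symmetry finish the proof. ∎

*Proof of the Corollary.* Let $q^{(L)}$ be the full-volume overlap. Take any $L_j\to\infty$ and $\epsilon_j\to0$, and put
$$A_j=\{|q^{(L_j)}|\ge q_{\rm EA}-\epsilon_j\}.$$
It suffices to prove $\limsup_j\mathbb P(A_j)\le Y$. Passing to a subsequence, we may assume convergence to a metastate.

Place a window $W$ of side $\ell$ at the random origin. The average of $q_W$ over its position equals $q^{(L_j)}+O(\ell/L_j)$. Hence
$$\mathbb E\big[\mathbf 1_{A_j}(q_{\rm EA}-|q_W|)\big]\le\epsilon_j+O(\ell/L_j).$$
For $\delta>0$, it follows that
$$\mathbb P(A_j)\le\mathbb P(|q_W|\ge q_{\rm EA}-\delta)
+\frac{\epsilon_j+O(\ell/L_j)+\mathbb E(|q_W|-q_{\rm EA})_+}{\delta}.$$
Let $j\to\infty$ and then $\ell\to\infty$. Since $|q|\le q_{\rm EA}$, the last term vanishes, and
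$$\limsup_j\mathbb P(A_j)\le\mathbb P(|q|\ge q_{\rm EA}-\delta).$$
As $\delta\to0$, the right side tends to $Y$. ∎

## IV. Summary

We have compared free and periodic boundary conditions in the Gaussian EA model at fixed dimension and temperature. In large windows they give the same Edwards-Anderson peaks, the same total weight between the peaks, and the same law for the weights of the pure states. All of these weights are governed by one bulk number $Y$, which Eqs. (8) and (9) express through the law of a single replica.

If $Y=1$, as in the droplet and chaotic pairs pictures, the two window distributions coincide completely. If $Y<1$ and $q_{\rm EA}>0$, as RSB predicts, the weight $1-Y$ between the peaks is the same with FBC as with PBC. It therefore cannot be attributed to domain walls trapped by periodicity. The full-volume distribution then has at least this much weight between the peaks for both boundary conditions.

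This does not prove the whole conjecture of Ref. [9]. We have not shown that the weight $1-Y$ is distributed in the same way between the peaks, so equality of $I(0.2)$ remains open. We also have only an inequality for the full-volume overlap, and we do not determine the value of $Y$ in three or four dimensions.
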